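\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dom}{\mathit{dom}}
\newcommand{\rem}{\mathit{rem}}
\newcommand{\red}{\mathit{red}}
\newcommand{\Snr}{\mathit{Snr}}
\newcommand{\Spr}{\mathit{Spr}}
\newcommand{\Sdr}{\mathit{Sdr}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}

\title{Parallel Reducibility of Gene Patterns in Ciliates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciliates assemble their genes with three molecular operations, many of which may act at the same time. Brijder, Hoogeboom and Rozenberg characterized the gene patterns that can be reached from a given one. We strengthen their characterization by bounding the number of parallel steps needed. We show that: (1) if double-loop recombination is available, then every reachable pattern is reached by $O(\sqrt n\log n)$ parallel steps followed by the excision of loops, where $n$ is the number of pointers removed; (2) for almost all patterns with $n$ pointers, removing a fixed fraction $\alpha\in(0,1)$ of the pointers takes $\Theta(n^{1/3})$ steps; (3) the largest parallel complexity of a signed graph with $n$ vertices is $\Theta(n/\log n)$. Each of (2) and (3) refutes the conjecture that parallel complexity is bounded by a constant.
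\end{abstract}

\section{Introduction}

A ciliate keeps each of its genes in two forms. In the micronucleus the gene is broken into segments, which may be permuted and inverted. In the macronucleus these segments are joined in their proper order. The passage from the first form to the second is called gene assembly. It is modelled by three reduction rules, which act on legal strings or, more abstractly, on signed graphs \cite{Book}.

Brijder, Hoogeboom and Rozenberg \cite{BHR} determined which patterns can occur during this process. Their main theorem gives a necessary and sufficient condition for a legal string $u$ to be reducible to a legal string $v$ with a given set of rule types. The reductions it provides apply one rule at a time, so their length is linear in the number $n$ of pointers removed.

A second line of research \cite{HLPR,HLP1,HLP2} lets several rules act at once, provided that they are applicable in every order. The least number of such steps that reduces a signed graph to the empty graph is its \emph{parallel complexity}. This number was conjectured to be bounded by a constant. To our knowledge, neither a sublinear upper bound nor an unbounded lower bound has been proved for it.

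We connect the two subjects. If the double rule is allowed, then the condition of \cite{BHR} already guarantees a reduction in $O(\sqrt n\log n)$ parallel steps (Theorem~\ref{th:main}). Without the double rule, $n$ steps may be needed. A polynomial number of steps is unavoidable: for almost all strings, the number of steps needed to remove a fixed fraction of the pointers has order exactly $n^{1/3}$ (Theorem~\ref{th:typical}). This holds for legal strings and also for realistic ones. For signed graphs, where the conjecture was posed, the worst case has order exactly $n/\log n$ (Theorem~\ref{th:graphs}). We do not determine the worst case for strings, whose exponent remains between $1/3$ and $1/2$.

Section~\ref{s:back} reviews earlier work, and Sections~\ref{s:basic} and \ref{s:sprs} fix the notation and the model. Section~\ref{s:steps} introduces parallel steps and our tool for constructing them. The strengthened characterization is proved in Section~\ref{s:char}. In Section~\ref{s:count} we describe the structure of an arbitrary parallel step, and in Section~\ref{s:typical} we apply this to typical strings. Section~\ref{s:graphs} treats signed graphs.

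\section{Background: Parallelism in Gene Assembly}\label{s:back}

The segments $M_1,\dots,M_\kappa$ of a gene are called MDSs. Consecutive MDSs $M_{i-1}$ and $M_i$ share a short sequence, the pointer $i$, at which they are to be spliced. Loop recombination excises the material between two adjacent copies of a pointer. Hairpin recombination inverts the material between two oppositely oriented copies. Double-loop recombination exchanges two stretches delimited by two interleaved pointers. We refer to \cite{Book} for the biology.

After \cite{BHR}, the possible uses of loop recombination were characterized in \cite{BHM}. Reducibility of signed graphs was expressed through determinants and ranks over $GF(2)$ by Brijder, Harju and Hoogeboom \cite{BHH} and by Pflueger \cite{Pfl}. We use their matrix formulation throughout.

Parallel application of rules was introduced by Harju, Li, Petre and Rozenberg \cite{HLPR}. Harju, Li and Petre related it to perfect matchings \cite{HLP2} and found graphs of parallel complexity up to six \cite{HLP1}. Algorithms for computing it are given in \cite{ALP}. The introduction of \cite{Pfl} records the conjecture that it is bounded, and the absence of nontrivial bounds in terms of the number of vertices.

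\section{Basic Notions and Notation}\label{s:basic}

Logarithms have base $2$. A \emph{signed graph} is a finite simple graph in which each vertex is positive or negative. We identify it with its adjacency matrix $A$ over $GF(2)$, where $A_{pp}=1$ iff $p$ is positive. The graph is \emph{negative} if all its vertices are.

We write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $A[X]=A[X,X]$. If $A[X]$ is nonsingular and $Y$ is the complement of $X$, then the \emph{Schur complement} is
\[
A/X=A[Y]-A[Y,X]\,A[X]^{-1}A[X,Y].
\]
Over $GF(2)$ it satisfies $\det (A/X)[Z]=\det A[X\cup Z]$, and if this value is $1$, then $(A/X)/Z=A/(X\cup Z)$. Recall also that a symmetric matrix of rank $r$ has a nonsingular principal submatrix of order $r$.

Two adjacent negative vertices $p,q$ are \emph{twins} if every other vertex is adjacent to both or to neither. In that case $A/\{p,q\}$ is obtained by just deleting $p$ and $q$. Hence deleting twins does not change the determinant.

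Let $A$ be symmetric with zero diagonal over a field of characteristic $2$. Its \emph{Pfaffian} $\Pf A$ is the sum, over all partitions of the index set into pairs, of the product of the entries of these pairs. We have $(\Pf A)^2=\det A$. For disjoint pairs $X=\{p,q\}$ and $Y=\{p',q'\}$,
\begin{equation}\label{eq:four}
\Pf A[X\cup Y]=A_{pq}A_{p'q'}+\det A[X,Y].
\end{equation}

A \emph{chord diagram} is a partition of a finite set of points on a circle into pairs, called chords. Its graph is the negative graph in which two chords are adjacent iff they cross.

\section{The String Pointer Reduction System}\label{s:sprs}

We follow \cite{Book,BHR}. The letters are the pointers $2,\dots,\kappa$ and their barred copies, with $\bar{\bar p}=p$. The inverse of $x_1\cdots x_m$ is $\bar x_m\cdots\bar x_1$. A string $u$ is \emph{legal} if each pointer that occurs in it, barred or not, occurs exactly twice. The set of these pointers is $\dom(u)$. A pointer is \emph{positive} if exactly one of its occurrences is barred, and \emph{negative} otherwise. Its \emph{interval} runs from its first to its second occurrence. Two pointers \emph{overlap} if their occurrences alternate.

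The \emph{overlap graph} $A_u$ is the signed graph on $\dom(u)$ given by these signs and overlaps. The \emph{shape} of $u$ is the chord diagram on the positions of $u$ that joins the two occurrences of each pointer, together with the sign of each chord.

A \emph{micronuclear pattern} is a permutation of $M_1\cdots M_\kappa$ with some terms inverted. Replacing $M_1$ by $2$, $M_\kappa$ by $\kappa$ and every other $M_i$ by $i\,(i+1)$ turns it into a legal string. Strings obtained in this way are \emph{realistic}.

The \emph{negative}, \emph{positive} and \emph{double} rules model the three operations:
\begin{gather*}
\mathbf{snr}_p(u_1ppu_2)=u_1u_2,\qquad
\mathbf{spr}_p(u_1pu_2\bar pu_3)=u_1\bar u_2u_3,\\
\mathbf{sdr}_{p,q}(u_1pu_2qu_3pu_4qu_5)=u_1u_4u_3u_2u_5 .
\end{gather*}
We identify a rule by its type and its \emph{domain}, the set of pointers it removes. The three types are denoted by $\Snr$, $\Spr$ and $\Sdr$. For a set $S$ of types, $u$ is \emph{reducible to $v$ in $S$} if some sequence of rules of these types transforms $u$ into $v$. It is \emph{successful in $S$} if it is reducible to the empty string in $S$.

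On a signed graph $A$, the negative rule deletes an isolated negative vertex. The positive rule applies to a set $X$ consisting of one positive vertex, the double rule applies to a set $X$ of two adjacent negative vertices, and both yield $A/X$. A positive rule changes the signs of the neighbours of its vertex. A double rule changes no signs. A set $X$ can be removed by positive and double rules iff $A[X]$ is nonsingular, and the result is then $A/X$ \cite{BHH,Pfl}. A positive or double rule is applicable to $u$ iff it is applicable to $A_u$, and the overlap graph of the result is $A_u/X$ \cite{Book}.

Let $D\subseteq\dom(u)$. The string $\rem_D(u)$ is obtained by erasing the pointers of $D$. To define the \emph{reduct} $\red(u,D)$, cut $u$ at the occurrences of the pointers outside $D$, and glue the segments as follows.
\begin{itemize}
\item At a negative pointer, join the segment before each occurrence to the segment after the other occurrence.
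\item At a positive pointer, join the two segments before its occurrences, and join the two segments after them.
\end{itemize}
Now read from the left end of $u$, inverting the segments that are traversed backwards. This is the walk from source to target in the reduction graph of \cite{BHR}.

\begin{Theorem}[{\cite[Section 8]{BHR}}]\label{th:bhr}
Let $u,v$ be legal strings with $D=\dom(v)\subseteq\dom(u)$, and let $S\subseteq\{\Snr,\Spr,\Sdr\}$. Then $u$ is reducible to $v$ in $S$ iff $\rem_D(u)$ is successful in $S$ and $\red(u,D)=v$.
\end{Theorem}

In particular, if $A_u[X]$ is nonsingular, then all ways of removing $X$ by positive and double rules give the same string, which we denote by $u/X$. It arises by permuting and inverting the segments between the occurrences of the pointers of $X$. This rearrangement depends only on the shape formed by $X$.

\section{Parallel Steps}\label{s:steps}

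\begin{Definition}
A \emph{(parallel) step} for a legal string or a signed graph is a set of positive and double rules with disjoint domains that is applicable in every order. We say that $u$ is reducible to $v$ in $S$ \emph{in $t$ steps} if some reduction of $u$ to $v$ in $S$ consists of at most $t$ steps followed by negative rules. We use the same terminology for graphs.
\end{Definition}

\begin{Remark}\label{r:post}
Negative rules can always be postponed, because positive and double rules never separate a substring $pp$ and never affect an isolated vertex. Our lower bounds therefore remain valid if negative rules are allowed inside the steps. In a graph, the final negative rules are applicable in any order. So the least number of steps that empties a graph differs from its parallel complexity in the sense of \cite{HLPR,HLP1} by at most one. In a string, nested loops such as $2332$ are excised from the inside out, and we do not charge for this.
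\end{Remark}

\begin{Example}
The rules $\mathbf{sdr}_{2,3}$ and $\mathbf{sdr}_{4,5}$ form a step for $23452345$. Each of them is also applicable to $u=24354253$. They do not form a step for $u$, since $\mathbf{sdr}_{2,3}(u)=5544$.
\end{Example}

The following criterion is a direct consequence of the determinant description in \cite{BHH,Pfl}.

\begin{Lemma}\label{l:step}
A set of positive and double rules with disjoint domains, each applicable to $A$, is a step iff
\begin{enumerate}
\item no vertex of a positive rule has a neighbour in the domain of another rule, and
\item $A[Z]$ is nonsingular for every union $Z$ of domains of double rules.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first condition is necessary, since a rule ceases to be applicable when one of its vertices changes sign. If it holds, then the positive rules and the other rules do not affect each other. After double rules with total domain $Z$, the double rule on $\{p,q\}$ is applicable iff $\det(A/Z)[\{p,q\}]=\det A[Z\cup\{p,q\}]=1$.
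\end{proof}

We will obtain large steps from the following configuration.

\begin{Definition}
A \emph{triangular system} of size $k$ in $A$ consists of distinct vertices $p_1,\dots,p_k$, $q_1,\dots,q_k$ such that $A[\{p_1,\dots,p_k\}]=0$, $A_{p_iq_i}=1$ for all $i$, and $A_{p_iq_j}=0$ for $i<j$.
\end{Definition}

\begin{Lemma}\label{l:tri}
Let $A$ have a triangular system of size $k$. If all $q_i$ are negative, then the double rules on the pairs $\{p_i,q_i\}$ form a step. In general, at most three steps suffice to remove $\Omega(k/\log(2k))$ vertices.
\end{Lemma}
\begin{proof}
Let $P\cup Q$ be a union of pairs, where $P$ holds the $p_i$ and $Q$ the $q_i$. Since $A[P]=0$, we have $\det A[P\cup Q]=(\det A[P,Q])^2=1$. Lemma~\ref{l:step} gives the first claim. For the second claim we may therefore assume, after discarding at most half of the pairs, that all $q_i$ are positive.

Let $\Gamma$ be the graph on $\{1,\dots,k\}$ in which $ij$ is an edge iff $A$ has an edge between $\{p_i,q_i\}$ and $\{p_j,q_j\}$. Repeatedly delete a vertex of maximum degree from $\Gamma$. Group the vertices by their degree at the time of deletion, using the ranges $\{0\},[1,2),[2,4),\dots$. Some group has at least $k'=k/(\log k+2)$ members. If it is the group of degree $0$, then the positive rules on its $q_i$ form a step, and we are done. Otherwise let its range be $[d/2,d)$, and let $\Gamma'$ be the graph just before its first member is deleted. Then $\Gamma'$ has maximum degree less than $d$ and at least $dk'/2$ edges.

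Select each vertex of $\Gamma'$ independently with probability $1/(4d)$, and give it mode $1$ or $2$ with equal probability. Let $I$ be the set of selected vertices without a selected neighbour. In a first step, remove $q_i$ for all $i\in I$. This makes these $p_i$ positive. In a second step, remove $p_i$ for all $i\in I$ of mode $2$. Both are steps, since $I$ is independent in $\Gamma$. By the formula for the Schur complement, an index $i\in I$ adds $A_{q_iq_j}$ to the diagonal entry of a remaining vertex $q_j$ in mode $1$, and it adds $A_{p_iq_j}$ in mode $2$.

Let $ij$ be an edge of $\Gamma'$ with $j<i$. Then $p_j$ is adjacent to neither $p_i$ nor $q_i$. So $q_j$ is adjacent to one of them, and some mode of $i$ changes the sign of $q_j$. Consider the event that $i$ is selected with such a mode, and that no other neighbour of $i$ or $j$ is selected. Its probability is at least
\[
\frac1{4d}\cdot\frac12\cdot\Bigl(1-\frac1{4d}\Bigr)^{2d}\ \ge\ \frac1{16d}.
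\]
If it occurs, then $q_j$ becomes negative. Moreover the row of $p_j$ is unchanged, because $p_j$ has no removed neighbour. Events that occur together have different indices $j$. Hence some outcome leaves a triangular system of size at least $k'/32$ in which all vertices are negative. A third step removes it.
\end{proof}

\section{Characterization of Reducibility}\label{s:char}

We first show that nonoverlapping pointers give rise to triangular systems.

\begin{Lemma}\label{l:partner}
Let $A_u$ be nonsingular, and let $P$ be a set of pairwise nonoverlapping negative pointers of $u$. Then $A_u$ has a triangular system of size at least $|P|/3$.
\end{Lemma}
\begin{proof}
Any two intervals of $P$ are nested or disjoint. The \emph{children} of $p\in P$ are the maximal members of $P$ strictly inside $p$. The \emph{region} of $p$ is the part of its interval outside the intervals of its children. The rows of $p$ and its children have a nonzero sum. So some pointer $q(p)$ overlaps an odd number of them. This pointer is not in $P$, and exactly one of its occurrences lies in the region of $p$. There are three cases for the other occurrence.
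\begin{enumerate}
\item It lies to the left of the interval of $p$. Then $q(p)$ overlaps $p$, and it overlaps no member of $P$ that starts later than $p$.
\item It lies to the right of the interval of $p$. Then $q(p)$ overlaps $p$, and it overlaps no member of $P$ that ends earlier than $p$.
\item It lies inside a child $p^*$ of $p$. Then $q(p)$ overlaps $p^*$, and every member of $P$ that it overlaps is contained in $p^*$.
\end{enumerate}
One case holds for at least a third of $P$. In the first case take the pairs $(p,q(p))$ by decreasing starting point of $p$. In the second take them by increasing end point of $p$. In the third take the pairs $(p^*,q(p))$ by nonincreasing length of $p^*$, noting that distinct $p$ have distinct $p^*$. In each case the resulting matrix is triangular with ones on the diagonal. In particular the chosen $q(p)$ are distinct.
\end{proof}

\begin{Lemma}\label{l:round}
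Let $u$ have $m\ge1$ pointers, and let $A_u$ be nonsingular. Then at most four steps suffice to remove $\Omega(\sqrt m/\log(2m))$ pointers. If all pointers are negative, they suffice to remove $\Omega(\sqrt m)$ pointers.
\end{Lemma}
\begin{proof}
Consider $m_1\ge m/2$ pointers of the same sign. Number their occurrences consecutively from $0$, and choose $h$ with $2m_1\le 2^h<4m_1$. Assign each of these pointers to the smallest dyadic subinterval of $[0,2^h)$ that contains both its occurrences. Since $\sum_{j\ge0}2^{-j/2}<4$, there is a $j$ such that at least $2^{-j/2}m_1/4$ pointers are assigned to intervals of length $2^{h-j}$.

Suppose that $a$ pointers are assigned to one such interval. Then $a\le 2^{1-j}m_1$, and each of them has one occurrence in either half of the interval. By the Erd\H os--Szekeres theorem \cite{ES}, at least $\sqrt a\ge a/\sqrt{2^{1-j}m_1}$ of them are pairwise overlapping or pairwise nonoverlapping. Taking the union over the intervals, we get a set $Y$ of pointers of one sign that induces a disjoint union of cliques, with
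\[
|Y|\ \ge\ \frac{2^{-j/2}m_1/4}{\sqrt{2^{1-j}m_1}}\ \ge\ \frac{\sqrt m}{8}.
\]

If $Y$ is positive, apply the positive rule to one vertex of each clique. If $Y$ is negative, pair up all but at most one vertex of each clique and apply double rules; these pairs are twins in $A_u[Y]$. In both cases we have a step, and what remains of $Y$ is a set $P$ of pairwise nonoverlapping negative pointers. If $|P|\le|Y|/2$, we are done. Otherwise apply Lemmas~\ref{l:partner} and \ref{l:tri} to the new string, whose overlap graph is again nonsingular.
\end{proof}

We can now strengthen Theorem~\ref{th:bhr}.

\begin{Theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $u,v$ be legal strings with $D=\dom(v)\subseteq\dom(u)$, and let $n=|\dom(u)\setminus D|$. Let $S\subseteq\{\Snr,\Spr,\Sdr\}$ contain $\Sdr$. Then the following are equivalent.
\begin{enumerate}
\item $u$ is reducible to $v$ in $S$.
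\item $\rem_D(u)$ is successful in $S$ and $\red(u,D)=v$.
\item $u$ is reducible to $v$ in $S$ in $C\sqrt n\log(n+1)$ steps.
\end{enumerate}
If $\Spr\notin S$, then the bound in (3) can be replaced by $C\sqrt n$.
\end{Theorem}
\begin{proof}
Statements (1) and (2) are equivalent by Theorem~\ref{th:bhr}, and (3) implies (1). Assume (1). By Remark~\ref{r:post}, there is a reduction in $S$ that removes a set $X$ by positive and double rules, and then transforms $u/X$ into $v$ by negative rules. Thus $A_u[X]$ is nonsingular and $|X|\le n$.

Erase the pointers outside $X$, and apply Lemma~\ref{l:round} repeatedly until the string is empty. Halving the number of pointers from $m$ takes $O(\sqrt m\log(2m))$ steps, so the total is $O(\sqrt n\log(n+1))$. By Lemma~\ref{l:step}, the same sets of rules are successive steps for $u$. They produce $u/X$, and the original negative rules then produce $v$.

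If $\Spr\in S$, this is a reduction in $S$. If $\Spr\notin S$, then $X$ was removed by double rules alone, so all its pointers are negative. Our steps then contain only double rules, and the second bound of Lemma~\ref{l:round} gives $O(\sqrt n)$ steps.
\end{proof}

The hypothesis $\Sdr\in S$ cannot be dropped.

\begin{Example}
The overlap graph of $u=2\,3\,\bar2\,4\,3\,5\,4\,5$ is a path in which only the first vertex is positive. The string extends in the obvious way to any number $n$ of pointers. Only one positive rule is applicable, no negative rule is applicable, and the result is a shorter path of the same kind. So this string is successful in $\{\Spr\}$ and in $\{\Snr,\Spr\}$, but it needs $n$ steps in both.
\end{Example}

\section{Counting Parallel Steps}\label{s:count}

For the lower bound we need to know how many shapes can be removed in a single step.

\begin{Definition}
A negative graph is \emph{balanced} if its vertices can be partitioned into pairs such that every union of pairs induces a nonsingular matrix. A chord diagram is balanced if its graph is.
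\end{Definition}

By Lemma~\ref{l:step}, the balanced graphs are those that one step of double rules can empty. Every negative graph with a unique perfect matching is balanced, and by a theorem of Kotzig \cite{Kot} such a graph has a bridge. A balanced graph need not have a bridge, as $K_4$ shows. The following linear analogue of Kotzig's theorem takes its place.

\begin{Theorem}\label{th:cut}
Let $B$ be a symmetric matrix with zero diagonal over an infinite field of characteristic $2$, and let its index set be partitioned into $k\ge2$ pairs. Suppose that $B[Z]$ is singular for every nonempty union $Z$ of pairs. Then the index set can be split into two nonempty unions of pairs $X,Y$ with $\rank B[X,Y]\le1$.
\end{Theorem}
\begin{proof}
Call such a set $X$ a \emph{side}. Note that $B$ vanishes on each pair. We use induction on $k$. For $k=2$ the claim follows from \eqref{eq:four}.

Let $k\ge3$. Fix a pair $\ell$, let $V$ be the set of the other indices, and let $a,b$ be the two columns of $B[V,\ell]$. Put
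\[
B_t=B[V]+t(ab^T+ba^T).
\]
Let $t\ne0$, and let $Z\subseteq V$ be a nonempty union of pairs. Obtain $B'$ from $B[Z\cup\ell]$ by setting the two off-diagonal entries on $\ell$ equal to $1/t$. Then $\Pf B'=\Pf B[Z\cup\ell]+t^{-1}\Pf B[Z]=0$, and $B'/\ell=B_t[Z]$. So $B_t$ satisfies the hypothesis, and by induction it has a side.

One partition $V=V_1\cup V_2$ serves for infinitely many $t$. The $2\times2$ minors of $B_t[V_1,V_2]$ are polynomials in $t$, so they vanish for all $t$. Let $a_i,b_i$ be the restrictions of $a,b$ to $V_i$, and put
\[
M=B[V_1,V_2],\qquad N=a_1b_2^T+b_1a_2^T .
\]
Then $\rank M\le1$ and $\rank(M+N)\le1$.

Suppose that the columns of $M$ lie in the span of $a_1,b_1$. By induction, $B[V_1\cup\ell]$ has a side $X$ disjoint from $\ell$. The columns of $B[X,V_2]$ are combinations of those of $B[X,\ell]$. Hence $X$ is also a side of $B$. The same argument applies if the rows of $M$ lie in the span of $a_2^T,b_2^T$.

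In the remaining case $M=xy^T$, where $x$ is outside the span of $a_1,b_1$ and $y$ is outside the span of $a_2,b_2$. Then $\rank(M+N)=1+\rank N$, so $a_1b_2^T=b_1a_2^T$. There are three possibilities.
\begin{itemize}
\item If $a_1=b_1=0$, then $V_1$ is a side.
\item If $a_1,b_1$ are independent, then $a_2=b_2=0$, and $V_2$ is a side.
\item Otherwise $a_1=\alpha z$ and $b_1=\beta z$ with $z\neq0$ and $(\alpha,\beta)\ne(0,0)$. Then $\alpha b=\beta a$, and $\ell$ is a side.\qedhere
\end{itemize}
\end{proof}

We now translate this into a statement about diagrams. A \emph{piece} of a chord diagram is a nonempty set of chords, even in number, whose ends fill at most two arcs of consecutive points. It is \emph{proper} if it does not contain all chords. In a balanced diagram, the complement of a proper piece is again a piece.

\begin{Lemma}\label{l:piece}
Every balanced diagram with at least four chords has a proper piece.
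\end{Lemma}
\begin{proof}
Let $A$ be its graph, and obtain $B$ from $A$ by deleting the edge inside each pair. For a union $Z$ of pairs we have $1=\Pf A[Z]=\sum\Pf B[Z']$, where $Z'$ ranges over the unions of pairs contained in $Z$. The empty union contributes $1$. By induction, $\Pf B[Z]=0$ for $Z\ne\emptyset$. Theorem~\ref{th:cut}, applied over an infinite extension of $GF(2)$, splits the chords into nonempty unions of pairs $X,Y$ with $\rank A[X,Y]\le1$.

The ends of $X$ and $Y$ form $2r$ alternating maximal arcs, which we number cyclically. If $r\le2$, then $X$ is a proper piece. Let $r\ge3$. Join two arcs if a chord connects them, and consider the resulting components. If a component is a single arc, then its chords cross no other chord. They therefore form a union of pairs, and so a proper piece. We may thus assume that the numbers $c_X,c_Y$ of components of $X$-arcs and of $Y$-arcs are at most $r/2$.

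Let $E_X$ and $E_Y$ be the $GF(2)$-spaces of even sets of $X$-arcs and of $Y$-arcs. Both have dimension $r-1$. Define $\langle U,U'\rangle$ on $E_X\times E_Y$ as the parity of the number of $(a,b)\in U\times U'$ with $a<b$. This pairing is nondegenerate, because $\langle\{a,a+2\},U'\rangle=1$ iff $a+1\in U'$. Represent a chord by the set of arcs that contain exactly one of its ends. The pairing then records crossings. The chords span subspaces $F_X$ and $F_Y$ of dimensions $r-c_X$ and $r-c_Y$, on which the pairing has rank at most $1$. Therefore
\[
r/2-1\ \le\ r-c_Y-1\ \le\ \dim(F_Y\cap F_X^\perp)\ \le\ \dim F_X^\perp=c_X-1\ \le\ r/2-1 .
\]
So every component has exactly two arcs, and $F_X^\perp\subseteq F_Y$. Symmetrically, $F_Y^\perp\subseteq F_X$.

Let $\{a,b\}$ be a component. The symmetric difference of $\{a-1,a+1\}$ and $\{b-1,b+1\}$ is orthogonal to all chords on the side of $\{a,b\}$. Hence it is a union of components. If some component has the form $\{a,a+2\}$, it follows that $\{a-1,a+3\}$ is a component too. If none has this form, then for any component $\{a,b\}$ the arc $a+1$ forms a component with $b-1$ or $b+1$. In both cases we have two components whose union fills two arcs of the circle. One of the two, or their union, has an even number of chords. This piece is proper, since $2r>4$.
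\end{proof}

\begin{Lemma}\label{l:inherit}
Every piece of a balanced diagram is balanced.
\end{Lemma}
\begin{proof}
Let $W$ be a piece. If it fills one arc, then it is a union of pairs, and there is nothing to prove. Otherwise let $W_0$ be the set of chords that join its two arcs, and let $W_0'$ be the set of chords that join the two complementary arcs. A chord in $W$ crosses a chord outside $W$ iff the first is in $W_0$ and the second is in $W_0'$.

Let $\{p_i,q_i\}$ be the pairs with $p_i\in W$ and $q_i\notin W$. Their number is even, and $p_i\in W_0$, $q_i\in W_0'$. For $i\neq j$, equation \eqref{eq:four} gives $A_{p_ip_j}A_{q_iq_j}=A_{p_iq_j}A_{q_ip_j}=1$. So the $q_i$ cross one another.

Keep the pairs inside $W$, and pair up the $p_i$ arbitrarily. Let $Z$ be a union of these pairs, and add $q_i$ for every $p_i\in Z$. We obtain a union of original pairs, which is nonsingular. The added chords are even in number and are mutual twins in this union. Hence $A[Z]$ is nonsingular.
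\end{proof}

\begin{Theorem}\label{th:count}
The number $g(k)$ of balanced diagrams on $4k$ given points is at most $(Ck)^k$, for an absolute constant $C$.
\end{Theorem}
\begin{proof}
We prove $g(k)\le(\frac32\Lambda k)^k$ by induction on $k$, for a large constant $\Lambda$. By enlarging $\Lambda$, we may assume that $k$ exceeds any given absolute constant.

Call a piece \emph{small} if it has at most $k$ chords. Every nonempty balanced diagram with at most $2k$ chords has a small piece: either the diagram itself, or the smaller of a proper piece and its complement.

Let $i\le k$, and mark at most $s$ of $4i$ points on a circle. Count the balanced diagrams on these points in which every small piece contains a marked point. Let $h(i,s)$ be the maximum of this count over all markings. Then $h(0,s)=1$, $h(i,0)=0$ for $i\ge1$, and $g(k)=h(k,4k)$. We claim that for $i,s\geq1$,
\begin{equation}\label{eq:rec}
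h(i,s)\ \le\ h(i,s-1)+\sum_{1\le j\le\min(i,k/2)}64j^2k\,g(j)\,h(i-j,s+4).
\end{equation}

Fix a marked point $x$. The first term bounds the diagrams in which no small piece contains $x$. In any other diagram, choose a small piece $W$ that contains $x$, say with $2j$ chords. There are at most $(4j)^2$ choices for its arc through $x$, and at most $4k$ choices for its other arc. By Lemma~\ref{l:inherit} there are at most $g(j)$ choices for its chords, and the rest of the diagram is balanced. Delete $W$, and also mark the at most four remaining points that were next to its arcs. A small piece of the new diagram that avoids these points was a small piece before, so it contains a marked point. This proves \eqref{eq:rec}.

Put $\beta=(3/2)^{1/4}$. By induction on $i$ and then on $s$, \eqref{eq:rec} gives $h(i,s)\le\beta^s(\Lambda k)^i$, provided that
\[
\sum_{1\le j\le k/2}96j^2k\,g(j)(\Lambda k)^{-j}\ \le\ 1-1/\beta .
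\]
Since $g(1)=1$, the first term is $96/\Lambda$. For $2\le j\le k/2$, the induction hypothesis on $g(j)$ bounds the $j$th term by
\[
96j^2k\Bigl(\frac{3j}{2k}\Bigr)^j\ \le\ \frac{216}{k}\,j^4\Bigl(\frac34\Bigr)^{j-2}.
\]
These bounds sum to $O(1/k)$. So the proviso holds when $\Lambda$ and $k$ exceed absolute constants. Finally, $g(k)\le\beta^{4k}(\Lambda k)^k=(\frac32\Lambda k)^k$.
\end{proof}

\begin{Corollary}\label{c:count}
At most $(C_1m)^{m/2}$ shapes with $m$ chords can be emptied in one step, for an absolute constant $C_1$.
\end{Corollary}
\begin{proof}
By Lemma~\ref{l:step}, the positive chords cross nothing, and the negative chords form a balanced diagram. There are at most $4^m$ choices for the positions of the positive chords, and at most $4^m$ noncrossing matchings on them. Now apply Theorem~\ref{th:count}.
\end{proof}

\section{Typical Legal Strings}\label{s:typical}

We now show that random diagrams admit large steps. The idea of cutting into cells and matching the cells comes from the study of twins in random permutations \cite{DGR,BR}, where the exponent $2/3$ also appears. We need an exponentially small failure probability, which we obtain by averaging over many alignments of the cells.

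\begin{Lemma}\label{l:random}
For every $\gamma>1$ there is a $c>0$ such that the following holds for all large $w$. With probability at least $1-\gamma^{-w}$, the graph of a uniformly random diagram with $w$ chords has a step of at least $cw^{2/3}$ double rules.
\end{Lemma}
\begin{proof}
Let $L=\lfloor w^{1/3}\rfloor$. Cut the points $1,\dots,2w$ into $N=\lceil 2w/L\rceil$ \emph{cells} of at most $L$ consecutive points, numbered from left to right. Each chord has a left cell and a right cell, and it is \emph{long} if these differ.

A \emph{couple} consists of two long chords $(x,y)$ and $(x',z)$ with the same left cell and with $x<x'<y<z$. Its \emph{index} is the sum of the numbers of its two right cells. Two couples \emph{conflict} if they have the same index and, in addition, the same left cell or the same two right cells. We use a small constant $\eta$, the constant $\delta=\eta/36$, and a large constant $K$, chosen in this order in terms of $\gamma$.

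\emph{There are many couples.} Condition on the chords that are not long, on the left ends of the long chords, and, for each cell, on the set of right ends of the long chords that start there. Assume that there are at least $3w/4$ long chords. In each cell, the left ends are matched to their right ends by a uniformly random bijection, independently of the other cells. So the number of couples that the $j$th long chord of a cell forms with earlier chords is uniform on $\{0,\dots,j-1\}$, and these numbers are independent.

At least $3w/4-NL/8\ge w/3$ long chords have $j>L/8$. For each of them the number is below $\eta L$ with probability at most $9\eta$. So, except with probability at most $2^w(9\eta)^{w/6}\le\gamma^{-w}/2$, there are at least $\eta Lw/6$ couples.

\emph{There are few conflicts.} Now, without conditioning, expose the diagram by repeatedly joining the leftmost free point to a random free point. Discard the last $\lceil\delta w\rceil$ chords. Keep each earlier chord $q$ unless one of the following holds:
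\begin{enumerate}
\item $q$ is not long;
\item $q$ has the same two cells as a kept chord;
\item keeping $q$ would create more than $KL$ new conflicts among couples of kept chords.
\end{enumerate}
Given the past, the right end of $q$ falls in any given cell with probability at most $L/(\delta w)$. So (1) or (2) holds with probability at most $L^2/(\delta w)$.

Two new couples have different indices, since kept chords have distinct pairs of cells. There are at most $L$ kept chords $p$ that can form a couple with $q$. An old couple that conflicts with $\{p,q\}$ has the left cell of $p$, or has the right cell of $p$ among its right cells. For each $p$ there are at most $2L^2$ such old couples, and for each of them equality of the indices determines the right cell of $q$. The expected number of new conflicts is therefore at most $2L^4/(\delta w)\le2L/\delta$.

By Markov's inequality, $q$ is discarded with conditional probability at most $3/(\delta K)$ when $w$ is large. So, except with probability at most $2^w(3/(\delta K))^{\delta w}\le\gamma^{-w}/2$, at most $3\delta w$ chords are discarded in total. In that case there are indeed at least $3w/4$ long chords.

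\emph{Choosing the step.} Suppose that neither exception occurs. Each chord lies in at most $L$ couples. So the kept chords form at least $\eta Lw/12$ couples, with at most $KLw$ conflicts. By Tur\'an's theorem, $\Omega(Lw)$ of these couples are pairwise free of conflict. There are at most $2N$ indices, so $\Omega(Lw/N)=\Omega(w^{2/3})$ of them have the same index.

Among the latter, each cell is the left cell of at most one couple and a right cell of at most one couple. Thus each couple shares a cell with at most three others, and we can retain a quarter of the couples with pairwise disjoint cells. Since the indices are equal, their intervals $[y,z]$ are nested.

In any subfamily, take the couple whose interval $[y,z]$ is innermost. No end of another couple lies between $x$ and $x'$, or between $y$ and $z$. So its two chords are twins within the subfamily. Deleting them and repeating shows that the subfamily induces a nonsingular matrix. By Lemma~\ref{l:step}, the retained couples form a step.
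\end{proof}

\begin{Theorem}\label{th:typical}
Let $0<\varepsilon<1$ and $\gamma>1$. There are $c,C>0$ such that, for large $n$, all but a fraction $\gamma^{-n}$ of the legal strings $u$ on $n$ given pointers have both of the following properties.
\begin{enumerate}
\item No string with at most $(1-\varepsilon)n$ pointers can be reached from $u$ in $cn^{1/3}$ steps.
\item Some string with at most $\varepsilon n$ pointers can be reached from $u$ in $Cn^{1/3}$ steps.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) There are $\sigma_n=2^n(2n-1)!!$ shapes with $n$ chords, and they are equally likely. Consider reductions whose $t$ steps remove $m_1,\dots,m_t\ge1$ pointers and whose final negative rules remove $m_0$ pointers. Put $M=m_1+\dots+m_t$ and $r=M+m_0$, and assume $r\ge\varepsilon n$. There are at most $4^n$ such sequences $(m_0,\dots,m_t)$. We fix one and count backwards from the $\sigma_{n-r}$ possible final shapes.

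The negative rules remove noncrossing negative chords, so they can be undone in at most $16^n$ ways. Next consider a step that removes a set $X$ of $m$ pointers. By the observation after Theorem~\ref{th:bhr}, the shape before the step is determined by the shape after it, the positions of $X$, and the shape formed by $X$. By Corollary~\ref{c:count}, the step can be undone in at most
\[
\binom{2n}{2m}(C_1m)^{m/2}\ \le\ \bigl(C_2\,n^2m^{-3/2}\bigr)^m
\]
ways. We have $\sigma_n/\sigma_{n-r}\ge n!/(n-r)!\ge(n/e)^r$. By convexity $\prod_{i\ge1} m_i^{m_i}\ge(M/t)^M$, and also $(n/M)^M\le e^n$. The fraction of shapes that admit such a reduction is therefore at most
\[
\Bigl(\frac en\Bigr)^r16^n\,C_2^M\,n^{2M}\Bigl(\frac tM\Bigr)^{3M/2}\ \le\ C_3^n\,n^{-m_0}\Bigl(\frac{t^3}{n}\Bigr)^{M/2},
\]
where $C_2,C_3$ are absolute constants and factors with exponent $0$ are read as $1$. If $c<1$, $t\le cn^{1/3}$ and $n\ge1/c$, this is at most $C_3^nc^{\varepsilon n}$. For small $c$, the sum over all sequences is at most $\gamma^{-n}/2$.

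(2) Let $w=\lceil\varepsilon n/4\rceil$, and fix disjoint sets of pointers $X,W$ with $|W|=w$. Condition on the occurrences of the pointers of $X$, and suppose that $A_u[X]$ is nonsingular. Passing from $u$ to $u/X$ moves the other positions by a fixed bijection. So, ignoring signs, $W$ forms a uniformly random diagram in $u/X$. There are at most $3^n$ choices of $(X,W)$. Apply Lemma~\ref{l:random} with a sufficiently large constant in place of $\gamma$. Except with probability $\gamma^{-n}/2$, its conclusion holds for all these choices at once.

Assume this, and suppose that the current string has $m>\varepsilon n$ pointers. Take a maximal set $I$ of pairwise nonoverlapping positive pointers, and remove a uniformly random subset of $I$ in one step. A member of $I$ is removed with probability $1/2$. A pointer that overlaps a member of $I$ ends up negative with probability $1/2$. Every other pointer is negative and stays so. Hence some choice leaves at least $m/2$ pointers removed or negative.

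If at least $m/4$ pointers are removed, we have made enough progress. Otherwise the new string $u/X$ has a set $W$ of $w$ negative pointers, and one further step removes $\Omega(n^{2/3})$ of them. In both cases two steps remove $\Omega(n^{2/3})$ pointers, with constants depending on $\varepsilon$ and $\gamma$. We repeat until at most $\varepsilon n$ pointers remain.
\end{proof}

The exceptional set is so small that the result carries over to realistic strings.

\begin{Corollary}\label{c:real}
Theorem~\ref{th:typical} also holds when $u$ is the string of a uniformly random micronuclear pattern with $n+1$ MDSs.
\end{Corollary}
\begin{proof}
A pattern is determined by the shape of its string, the division of the $2n$ positions into MDSs, the orientations of the MDSs, and the place of $M_1$. Indeed, $M_{i+1}$ is found by following the chord at the outgoing pointer of $M_i$. So each shape comes from $2^{O(n)}$ patterns. There are $2^{n+1}(n+1)!$ patterns, while $\sigma_n\le4^nn!$. Hence each shape has probability at most $2^{O(n)}/\sigma_n$. Both properties depend only on the shape, so it suffices to apply Theorem~\ref{th:typical} with a larger $\gamma$.
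\end{proof}

\section{Signed Graphs}\label{s:graphs}

Most signed graphs are not overlap graphs, and they need many more steps. For the upper bound we use a Ramsey-type selection in which rank plays the role of cardinality.

\begin{Lemma}\label{l:ramsey}
If $A$ is nonsingular of sufficiently large order $m$, then at most three steps suffice to remove $\Omega(\log m)$ vertices.
\end{Lemma}
\begin{proof}
We maintain sets $R,T$ of vertices, both initially the whole vertex set. Suppose that $\rho=\rank A[R,T]\ge64$. Choose $p\in R$ whose row is not constant on $T$. This row splits $T$ into two nonempty parts, one of which, $T'$, satisfies $\rank A[R,T']\ge\rho/2$. Choose $q$ in the other part. Split $R$ according to the row of $p$, and split $T'$ according to the row of $q$. One of the at most four resulting submatrices has rank at least $\rho/8$. Delete $p$ and $q$ from its row and column sets, and take these sets as the new $R$ and $T$. The new rank is at least $\rho/8-4\ge\rho/16$.

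This produces $\Omega(\log m)$ mutually disjoint sets $\{p_i,q_i\}$, where possibly $p_i=q_i$. For $i<j$, the entries $A_{p_ip_j}$, $A_{q_iq_j}$ and $A_{p_iq_j}$ depend only on $i$, and $A_{p_iq_i}\ne A_{p_iq_j}$. By the pigeonhole principle we can keep $k=\Omega(\log m)$ indices that agree on these three entries, on the signs of $p_i$ and $q_i$, and on whether $p_i=q_i$. Renumber them $1,\dots,k$, and let $P=\{p_1,\dots,p_k\}$ and $Q=\{q_1,\dots,q_k\}$.

If $P$ or $Q$ is a positive independent set or a negative clique, then one step removes at least $k-1$ of its vertices. This covers the case $p_i=q_i$. Otherwise $P$ and $Q$ are disjoint, and $A[P]$ and $A[Q]$ are constant matrices. Moreover, $A[P,Q]$ is a constant matrix plus a matrix $U$ with $U_{ii}=1$ and $U_{ij}=0$ for $i<j$.

Let $Y=(P\cup Q)\setminus\{p_k,q_1\}$, and write $A[Y]=E+F$, where $E$ consists of the constant blocks and $F$ of the entries coming from $U$ and $U^T$. The rows of $p_1$ and $q_k$ in $F$ are zero, and $\rank E=\rank E[\{p_1,q_k\}]$. Choose $X\subseteq\{p_1,q_k\}$ such that $A[X]=E[X]$ is nonsingular of order $\rank E$. Then $E/X=0$, and so $A[Y]/X=F[Y\setminus X]$. At most two rules remove $X$. After that, the pairs $(p_i,q_i)$ with $1<i<k$ form a triangular system of negative vertices, and Lemma~\ref{l:tri} removes it in one step.
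\end{proof}

\begin{Theorem}\label{th:graphs}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item Let $S$ be a set of rule types that includes the double rule. If a signed graph $G$ is reducible in $S$ to a graph $H$ with $n\ge2$ fewer vertices, then it is so reducible in $Cn/\log n$ steps.
\item The fraction of signed graphs on $n$ given vertices that are reducible to the empty graph in $cn/\log n$ steps tends to $0$. The same holds for negative graphs.
\end{enumerate}
In particular, the largest parallel complexity of a signed graph with $n$ vertices is $\Theta(n/\log n)$.
\end{Theorem}
\begin{proof}
(1) As in the proof of Theorem~\ref{th:main}, it suffices to empty a nonsingular graph with at most $n$ vertices by positive and double rules. If that graph is negative, then only double rules can occur. We may assume that $n$ is large. Use Lemma~\ref{l:ramsey} while at least $\sqrt n$ vertices remain, and then apply one rule at a time. This takes $O(n/\log n)$ steps.

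(2) A \emph{plan} lists the rules of at most $t$ nonempty steps, followed by a final group of negative rules. There are $n!\,2^{O(n)}$ plans. Fix one, with $k_i$ rules in its $i$th group, and choose the graph uniformly at random.

Condition on the rows of the vertices removed before the $i$th group, and assume that the plan has worked so far. The current matrix is the unexposed principal submatrix plus a fixed matrix. So its off-diagonal entries above the diagonal are independent and uniform.

Consider two rules of the $i$th group. If one of them has a single vertex, then all entries between their domains must vanish. If both are double rules, then by \eqref{eq:four} these entries must form a singular $2\times2$ matrix. In either case the probability is at most $10/16$. Different pairs of rules involve different entries. Since $n/2\le\sum k_i\le n$, the plan works with probability at most
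\[
(5/8)^{\sum_i\binom{k_i}{2}}\ \le\ (5/8)^{\,n^2/(8(t+1))-n/2}.
\]
For $t\le cn/\log n$ and small $c$, the sum over all plans tends to $0$. The argument does not use the distribution of the signs, so it also applies to negative graphs.
\end{proof}

\section{Discussion}

The condition of \cite{BHR} tells us more than whether a gene pattern can be reached. As soon as double-loop recombination is available, it guarantees that the pattern can be reached in $O(\sqrt n\log n)$ parallel steps, apart from the final excision of loops. On the other hand, no constant number of steps suffices in general. For signed graphs the worst case is $\Theta(n/\log n)$. Almost all realistic strings need $\Omega(n^{1/3})$ steps, so the conjecture of bounded parallel complexity fails for their overlap graphs as well.

The natural remaining question is whether the bound in Theorem~\ref{th:main} can be lowered to $O(n^{1/3})$. By Theorem~\ref{th:typical} this would be optimal. We have not proved it. Our upper bound of this order applies to almost all strings rather than to all, and it leaves a fraction $\varepsilon$ of the pointers in place. When few pointers remain, there are too many possible intermediate strings for the union bound in our proof. Closing the gap seems to require a way of creating large steps in highly structured strings.

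\end{document}
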